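\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\def\dd{\,\mathrm{d}}
\def\real{\mathbb{R}}
\def\io{\int_{\Omega}}
\def\ipo{\int_{\partial\Omega}}
\def\bfnu{\boldsymbol{\nu}}
\def\ve{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\supess}{sup\,ess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Existence, continuity, and uniqueness for deformable\\
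porous media with degenerate hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moisture flow under gravity in a viscoelastic porous solid leads to a degenerate diffusion equation in which the saturation is a Preisach operator of the pressure and also determines the permeability. Solutions were known to exist if the operator is convexifiable, its density decays slowly, and the initial memory satisfies a compatibility condition. We remove all three assumptions and obtain a continuous pressure. We also prove uniqueness, with saturation-dependent permeability and in any Lipschitzian domain, if the Preisach density, the permeability, and the initial pressure satisfy Lipschitz conditions and the boundary source is regular in time. The main tool is a De Giorgi argument based on the memory structure of the operator.
\end{abstract}

\section{Introduction}

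This paper deals with the model of unsaturated flow proposed by Gavioli and Krej\v c\'\i\ in \cite{gravi}. The saturation $\theta=G[u]$ is a Preisach operator of the capillary pressure $u$, the permeability depends on $\theta$, the solid is viscoelastic, and gravity contributes to the flux. Every scanning curve of $G$ leaves its turning point with zero slope, so that $\theta_t$ does not control $u_t$. Moreover, $G$ remembers arbitrarily short excursions of its input. Approximate solutions therefore have to be controlled uniformly in time, and energy estimates alone do not do this.

The classical theory of parabolic equations with hysteresis is due to Visintin \cite{vis}, and uniqueness is usually derived from Hilpert's inequality \cite{hilp}. Saturation-dependent permeability was first treated with a regularized constitutive law, see \cite{bavi} and the survey \cite{schw}. Gavioli and Krej\v c\'\i\ overcame the degeneracy by their convexification method, first for constant permeability \cite{colli} and then for saturation-dependent permeability \cite{perme}. In \cite{gravi} they proved that the full model has a bounded solution with $u_t,\theta_t\in L\log L$ provided that
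\begin{enumerate}
\item[(a)] the operator $G$ is convexifiable;
\item[(b)] the Preisach density has a polynomial lower bound at infinity;
\item[(c)] the initial pressure belongs to $W^{2,\infty}$ and is compatible with the boundary condition and with the direction of the initial memory.
\end{enumerate}
Their subsequent paper \cite{speed} on a nonlinear Darcy law keeps (a) and (c), and gives uniqueness when the permeability does not depend on $\theta$. The recent well-posedness and error analysis in \cite{xu} concerns non-degenerate Prandtl-Ishlinskii operators and constant permeability. We know of no uniqueness result for the present problem with permeability depending on $\theta$.

We show that none of (a)--(c) is needed for existence. Every regular Preisach operator and every continuous initial pressure give rise to a solution which is continuous up to the boundary. For a class of operators containing the convexifiable ones and those with Lipschitz density, and for Lipschitz initial pressure, we improve $L\log L$ to $L^\ell$ for all $\ell<3/2$. For Lipschitz densities we prove uniqueness.

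Condition (b) disappears because the total pressure obeys a maximum principle. To dispense with (a) and (c), we prove equicontinuity of the time-discrete solutions. We use De Giorgi's iteration and logarithmic estimates in the spirit of \cite{dib,lsu}, and two properties of the relays which make up $G$. A relay with one threshold outside the local range of the pressure switches at most once, so that a long time interval contains a short one in which such relays are almost inactive. Once the pressure has been raised in a ball, the relays switched on by this rise provide a non-degenerate capacity against its fall. The estimate for $u_t$ develops the convexity argument of \cite{colli,perme}. Uniqueness follows from a relative entropy inequality, an idea going back to \cite{daf}, combined with Meyers' estimate \cite{mey}.

Section~\ref{mode} recalls the model, and the main Theorem~\ref{t1} is stated in Section~\ref{stat}. In Section~\ref{disc} we introduce the time discretization and derive uniform bounds. Section~\ref{cont} contains the continuity estimate, and Section~\ref{conv} the estimate for the time derivative. The proof of Theorem~\ref{t1} is completed in Section~\ref{proof}.

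\section{The model}\label{mode}

Let $\Omega\subset\real^N$, $N\ge1$, be a bounded Lipschitzian domain, and put $Q=\Omega\times(0,T)$, $V=W^{1,2}(\Omega)$. The unknowns are the capillary pressure $u$ and the volume strain $v$. With physical constants normalized to $1$, the mass balance and the mechanical equilibrium derived in \cite[Section~2]{gravi} read
\begin{gather}\label{pde}
\langle\theta_t,y\rangle+\io\big(v_ty+\kappa(x,\theta)(\nabla u+\bfnu)\cdot\nabla y\big)\dd x+\ipo b^*(u-u^*)y\dd S=0\quad\forall y\in V,\\ \label{ode}
v_t+v=u,\qquad\theta=G[u],\\ \label{ini}
u(x,0)=u_0(x),\qquad v(x,0)=v_0(x).
\end{gather}
Here $\langle\cdot,\cdot\rangle$ is the duality between $V^*$ and $V$, $\bfnu$ is the unit vector in the direction of gravity, $\kappa$ is the permeability, $b^*$ is the boundary permeability, and $u^*$ is the outer pressure. In terms of the total pressure
\begin{equation}\label{tot}
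p=u+\bfnu\cdot x
\end{equation}
the flux is $-\kappa\nabla p$, and gravity merely shifts the thresholds of $G$. The norm of $L^q(\Omega)$ is denoted by $|\cdot|_q$.

\section{Statement of the problem}\label{stat}

\begin{definition}\label{dpr}
Let $\Lambda>0$, and let the initial memory $\lambda:\Omega\times[0,\infty)\to\real$ be a measurable function such that
$$
\lambda(x,0)=u_0(x),\qquad|\lambda(x,r_1)-\lambda(x,r_2)|\le|r_1-r_2|,\qquad\lambda(x,r)=0\ \text{ for }r\ge\Lambda.
$$
Let $u(x,\cdot)\in C[0,T]$, $u(x,0)=u_0(x)$. The \emph{play} with threshold $r>0$ is the continuous function $\xi^r(x,\cdot)$ of bounded variation such that $\xi^r(x,0)=\lambda(x,r)$, $|u-\xi^r|\le r$, and the positive and negative parts of $\mathrm{d}\xi^r$ are concentrated on $\{u-\xi^r=r\}$ and $\{u-\xi^r=-r\}$, respectively. The \emph{Preisach operator} with density $\phi\ge0$ is given by
$$
G[u]=\bar G+\int_0^\infty\psi(x,r,\xi^r)\dd r,\qquad\psi(x,r,\xi)=\int_0^\xi\phi(x,r,s)\dd s,
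$$
where $\bar G$ is a constant. It is \emph{regular} if $\phi$ is measurable and for each $U>0$ there are constants $0<\phi_0\le\phi_1$ with $\phi_0\le\phi\le\phi_1$ in $\Omega\times(0,U)\times(-U,U)$.
\end{definition}

Unlike \cite{gravi}, we require no continuity of $\lambda$ or $\phi$ in $x$. The following properties of the play can be found in \cite{book,vis}. If $u$ is monotone in $[t_0,t]$, then
\begin{equation}\label{mono}
\xi^r(t)=\min\{u(t)+r,\max\{u(t)-r,\xi^r(t_0)\}\}.
\end{equation}
The mapping $u\mapsto\xi^r$ is nonexpansive in the sup-norm. If $u\in W^{1,1}(0,T)$, then $\xi^r\in W^{1,1}(0,T)$ and $|\xi^r_t|\le|u_t|$. The function $r\mapsto\xi^r(t)$ is $1$-Lipschitz, and $|\xi^r|\le(U-r)^+$ if $|u|\le U$ and $U\ge\Lambda$.

While the input is monotone, \eqref{mono} shows that $G[u]=B(u)$ for an increasing, locally Lipschitz function $B$, called an ascending or descending \emph{branch}.

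\begin{definition}\label{dsc}
A regular operator $G$ is \emph{semiconvex} if for each $U\ge\Lambda$ there are $\gamma>0$, $L\ge0$ such that, for a.e.\ $x$, the branches described by inputs with values in $[-U,U]$ satisfy, in the sense of distributions,
$$
B''+LB'\ge\gamma\ \text{ if ascending},\qquad-B''+LB'\ge\gamma\ \text{ if descending}.
$$
We say that $G$ has a \emph{Lipschitz density} if for each $U>0$ there is $\bar\phi$ such that $\phi(x,r,\cdot)$ is $\bar\phi$-Lipschitz on $(-U,U)$ for all $x\in\Omega$, $r\in(0,U)$.
\end{definition}

Recall from \cite{colli,gravi} that $G$ is convexifiable if on each $[-U,U]$ it has the form $\tilde G\circ g$, where $g\in C^2$, $g'\ge g_*>0$, and the ascending and descending branches of $\tilde G$ satisfy $\tilde B''\ge\gamma_0$ and $\tilde B''\le-\gamma_0$, respectively, with $\gamma_0>0$.

\begin{proposition}\label{psc}
A regular operator is semiconvex if it is convexifiable or has a Lipschitz density.
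\end{proposition}

\begin{proof}
We treat ascending branches, the other case being symmetric. If $B=\tilde B\circ g$, then $B''\ge\gamma_0g_*^2-(\max|g''|/g_*)B'$. Next, by \eqref{mono},
$$
B'(u)=\int_0^{R(u)}\phi(x,r,u-r)\dd r,\qquad(0,R(u))=\{r>0:r+\xi^r(t_0)<u\}.
$$
The function $r\mapsto r+\xi^r(t_0)$ is nondecreasing and $2$-Lipschitz, so that $R(u')-R(u)\ge(u'-u)/2$ for $u'>u$. For a Lipschitz density we obtain $B'(u')-B'(u)\ge(\phi_0/2-\bar\phi R(u))(u'-u)$, and it remains to note that $R(u)\le B'(u)/\phi_0$.
\end{proof}

\begin{definition}\label{dsol}
A \emph{solution} to Problem \eqref{pde}--\eqref{ini} is a pair $(u,v)$ such that $u\in L^\infty(Q)\cap L^2(0,T;V)$, $u(x,\cdot)\in C[0,T]$ for a.e.\ $x$, $v,v_t\in L^\infty(Q)$, $\theta_t\in L^2(0,T;V^*)$, the relations \eqref{pde}--\eqref{ini} hold a.e., and the hysteresis dissipation is finite, that is,
\begin{equation}\label{diss}
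\io\int_0^\infty r\Var_{[0,T]}\xi^r(x,\cdot)\dd r\dd x<\infty.
\end{equation}
\end{definition}

Condition \eqref{diss} is automatic if $u_t\in L^1(Q)$. In particular, the solutions of \cite{gravi} are solutions in this sense.

\begin{hypothesis}\label{h1}
We have $u_0\in C(\bar\Omega)$, $v_0\in L^\infty(\Omega)$, $u^*\in L^\infty(\partial\Omega\times(0,T))$, and $0\le b^*\in L^\infty(\partial\Omega)$. The function $\kappa$ is measurable in $x$, continuous in $\theta$, and $0<\kappa_0\le\kappa\le\kappa_1$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
The function $u_0$ is Lipschitz continuous, $\kappa$ is Lipschitz continuous in $\theta$ uniformly in $x$, and $u^*_t\in L^q(\partial\Omega\times(0,T))$ for some $q\in[2,\infty)$.
\end{hypothesis}

\begin{theorem}\label{t1}
Let $G$ be a regular Preisach operator, and let Hypothesis~\ref{h1} hold.
\begin{enumerate}
\item[{\rm(i)}] Problem \eqref{pde}--\eqref{ini} has a solution with $u\in C(\bar Q)$.
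\item[{\rm(ii)}] If $G$ is semiconvex and Hypothesis~\ref{h2} holds, then this solution can be chosen so that $|u(t)-u_0|_\infty\le Ct^{1/3}$, $u_t,\theta_t\in L^\ell(Q)$ for all $\ell<3/2$, and for all $a>(2q-1)/3$
\begin{equation}\label{reg}
\supess_{t\in(0,T)}\ t^a\io\int_0^\infty|\xi^r_t|^q\dd r\dd x+\int_0^T\!\!\io t^a|u_t|^{q+1}\dd x\dd t<\infty.
\end{equation}
\item[{\rm(iii)}] If $G$ has a Lipschitz density and Hypothesis~\ref{h2} holds with $q=9N$, then the solution is unique in the class of Definition~\ref{dsol}.
\end{enumerate}
\end{theorem}

By Proposition~\ref{psc}, part (ii) with $q=2$ contains the existence theorem of \cite{gravi}. No compatibility condition appears because $u_t$ may be unbounded near $t=0$. For example, if $\lambda=0$, $\phi=1$, and $\bar G=0$, then the equation $G[u]_t=1$ is solved by $u=\sqrt{2t}$.

\section{Time discretization}\label{disc}

Throughout, $C$ and $c$ denote positive constants which depend on the data but not on the time step $\tau=T/n$. We write $t_i=i\tau$ and $\Delta z_i=z_i-z_{i-1}$. Let $u_i^*$ be the mean value of $u^*$ over $(t_{i-1},t_i)$. For a sequence $u_0,u_1,\dots$ we define
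$$
\xi^r_0=\lambda(\cdot,r),\quad\xi_i^r=\min\{u_i+r,\max\{u_i-r,\xi^r_{i-1}\}\},\quad\theta_i=\bar G+\int_0^\infty\psi(x,r,\xi_i^r)\dd r,
$$
and $p_i=u_i+\bfnu\cdot x$, $\kappa^i=\kappa(x,\theta_i)$. As in \cite{gravi}, we look for $u_i\in V$, $i=1,\dots,n$, such that
\begin{gather}\label{dis}
\io\Big(\Big(\frac{\Delta\theta_i}\tau+u_i-v_i\Big)y+\kappa^i\nabla p_i\cdot\nabla y\Big)\dd x+\ipo b^*(u_i-u_i^*)y\dd S=0\quad\forall y\in V,\\ \label{dv}
\Delta v_i=\tau(u_i-v_i).
\end{gather}

\subsection{Uniform upper bounds}

Put $\Pi=\sup_\Omega|\bfnu\cdot x|$, $P=\Pi+\max\{\Lambda,|v_0|_\infty,\supess|u^*|\}$, and $U=P+\Pi+1$.

\begin{proposition}\label{pmax}
System \eqref{dis}--\eqref{dv} has a solution with $|p_i|\le P$ and $|v_i+\bfnu\cdot x|\le P$ for all $i$.
\end{proposition}

\begin{proof}
The bounds hold for $i=0$. Assume them for $i-1$. We have $u_i-v_i=(u_i-v_{i-1})/(1+\tau)$ and $\theta_i=B(x,u_i)$, where $B(x,\cdot)$ is continuous, nondecreasing, and $B(x,u_{i-1})=\theta_{i-1}$. We redefine $B(x,\cdot)$ to be constant on either side of $[-U,U]$. If $\kappa^i$ is replaced by $\kappa(x,B(x,\tilde u))$ with given $\tilde u\in L^2(\Omega)$, then \eqref{dis} is the Euler equation of a strictly convex coercive functional on $V$. Its minimizer is bounded in $V$ independently of $\tilde u$, and depends continuously on $\tilde u$ in $L^2(\Omega)$. Schauder's theorem gives a solution $u_i$.

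We test \eqref{dis} by $(p_i-P)^+$. Where $p_i>P$, we have $u_i>u_{i-1}$, hence $\Delta\theta_i\ge0$, and also $u_i>v_{i-1}$ in $\Omega$ and $u_i>u_i^*$ on $\partial\Omega$. All terms are thus nonnegative, and the one containing $u_i-v_i$ forces $p_i\le P$. Similarly $p_i\ge-P$, so that the truncation of $B$ is inactive. Finally, $v_i$ is a convex combination of $v_{i-1}$ and $u_i$.
\end{proof}

We fix $\phi_0,\phi_1$ corresponding to this $U$. By Proposition~\ref{pmax} and the trace inequality in $W^{1,1}(\Omega)$, Eq.~\eqref{dis} implies
\begin{equation}\label{abs}
\Big|\io\Big(\frac{\Delta\theta_i}\tau\,y+\kappa^i\nabla p_i\cdot\nabla y\Big)\dd x\Big|\le C\io(|y|+|\nabla y|)\dd x\qquad\forall y\in V.
\end{equation}

\subsection{Relays and the energy estimate}

We use the relay representation of $G$, see \cite{vis}. For fixed $x$, a point $(r,s)\in(0,U)\times(-U,U)$ is a \emph{relay} with thresholds $\alpha=s+\bfnu\cdot x-r$ and $\beta=s+\bfnu\cdot x+r$. Its state is $w_i=1$ if $s<\xi_i^r(x)$ and $w_i=0$ otherwise. The definition of $\xi_i^r$ gives
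\begin{gather}\label{r1}
p_i>\beta\ \Rightarrow\ w_i=1,\qquad p_i<\alpha\ \Rightarrow\ w_i=0,\\ \label{r2}
\Delta w_i>0\ \Rightarrow\ p_i\ge\beta,\qquad\Delta w_i<0\ \Rightarrow\ p_i\le\alpha,\\ \label{r3}
\Delta\theta_i=\int\Delta w_i\dd\mu_x,\qquad\mathrm{d}\mu_x=\phi(x,r,s)\dd r\dd s.
\end{gather}
In the variables $(\alpha,\beta)$, the measure $\mu_x$ is supported in a fixed bounded set. Its density is at most $\phi_1/2$, and it is at least $\phi_0/2$ in the triangle $-P\le\alpha<\beta\le P$.

For every nonincreasing function $h$, \eqref{r2} yields
\begin{align}\label{e1}
-h(p_i)\Delta w_i&\ge-h(s')\Delta w_i\qquad\forall s'\in[\alpha,\beta],\\ \label{e2}
-h(p_i)\Delta w_i&\ge-\frac{h(\alpha)+h(\beta)}2\Delta w_i+\frac{h(\alpha)-h(\beta)}2|\Delta w_i|.
\end{align}
Testing \eqref{abs} by $p_i$, using \eqref{e2} with $h(s)=-s$, and summing over $i$, we get
\begin{equation}\label{energy}
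\tau\sum_{i=1}^n|\nabla p_i|_2^2+\sum_{i=1}^n\io\int_0^Ur|\Delta\xi_i^r|\dd r\dd x\le C.
\end{equation}

\section{Continuity estimate}\label{cont}

The arguments of this section rely only on the bound $|p_i|\le P$, on \eqref{abs}--\eqref{r3}, and on the above properties of $\mu_x$. All of these are invariant under the change
\begin{equation}\label{sym}
(p_i,\theta_i,w_i,\alpha,\beta)\mapsto(-p_i,-\theta_i,1-w_i,-\beta,-\alpha).
\end{equation}
For $x_0\in\bar\Omega$ put $\Omega_\rho=\Omega\cap B_\rho(x_0)$. Since $\Omega$ is Lipschitzian, there are $A\ge1$ and $R_0\in(0,1/A]$, independent of $x_0$, such that for $R\le R_0$ we have $|\Omega_R|\ge cR^N$ and
\begin{equation}\label{poin}
\int_{\Omega_R}Z^2\dd x\le CR^2\int_{\Omega_{AR}}|\nabla Z|^2\dd x\quad\text{if }Z\in V,\ \ |\{Z=0\}\cap\Omega_R|\ge\tfrac14|\Omega_R|.
\end{equation}
We always assume $R\le R_0$.

Let $0<\rho'-\rho\le1$. By a cutoff between $\rho$ and $\rho'$ we mean a function $0\le\zeta\le1$ which equals $1$ in $B_\rho(x_0)$, vanishes outside $B_{\rho'}(x_0)$, and satisfies $|\nabla\zeta|\le1/(\rho'-\rho)$. Let $h$ be nonincreasing, Lipschitz, and piecewise $C^1$ on the range of $p_i$ in $\Omega_{\rho'}$, with $h=0$ where $h'=0$. Testing \eqref{abs} by $-h(p_i)\zeta^2$ and using Young's inequality, we obtain
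\begin{equation}\label{cac}
\begin{aligned}
&-\io h(p_i)\Delta\theta_i\,\zeta^2\dd x+\frac{\kappa_0\tau}2\io|h'(p_i)||\nabla p_i|^2\zeta^2\dd x\\
&\hspace{25mm}\le C\tau\int_{\Omega_{\rho'}}\Big(\frac{h^2(p_i)}{(\rho'-\rho)^2|h'(p_i)|}+|h'(p_i)|\Big)\dd x,
\end{aligned}
\end{equation}
with the convention $0/0=0$.

\subsection{De Giorgi lemmas}

In this subsection, sums and maxima run over $i_0<i\le i_1$ unless stated otherwise, and $\chi=(2N+1)/(2N+2)$.

\begin{lemma}\label{ldg}
Let $k>0$, $z_i\in V$, $z_i\le1$ in $\Omega_R$, and put
$$
Y(l,\rho)=\frac{\tau}{kR^{N+2}}\sum_i|\{z_i>l\}\cap\Omega_\rho|.
$$
Assume that for all $l\in[0,1/2]$ and $R/2\le\rho<\rho'\le R$
\begin{equation}\label{dg}
\max_i\int_{\Omega_\rho}\big((z_i-l)^+\big)^3\dd x+\frac\tau k\sum_i\int_{\Omega_\rho}|\nabla(z_i-l)^+|^2\dd x\le\frac{C_*R^{N+2}}{(\rho'-\rho)^2}\,(Y+Y^\chi)(l,\rho').
\end{equation}
There is $\eta\in(0,1]$, depending only on $C_*$ and $\Omega$, such that $Y(0,R)\le\eta$ implies $z_i\le1/2$ in $\Omega_{R/2}$ for all $i_0<i\le i_1$.
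\end{lemma}

\begin{proof}
The embedding $W^{1,1}(\Omega)\subset L^{N/(N-1)}(\Omega)$ applied to $Z^2$ gives, for $0\le Z\in V$,
\begin{equation}\label{sob}
\io Z^2\dd x\le C\big(R^{-N}|\{Z>0\}|\big)^{1/N}\io(R^2|\nabla Z|^2+Z^2)\dd x.
\end{equation}
Put $l_j=(1-2^{-j})/2$, $\rho_j=(1+2^{-j})R/2$, and $Y_j=Y(l_j,\rho_j)\le1$. Let $l'$ be the midpoint of $l_j,l_{j+1}$, and $\bar\rho$ that of $\rho_j,\rho_{j+1}$. Set $Z_i=(z_i-l')^+\zeta$ with a cutoff between $\rho_{j+1}$ and $\bar\rho$. By \eqref{dg} with $l=l_j$ and radii $\bar\rho<\rho_j$,
$$
R^{-N}|\{Z_i>0\}|\le C\,32^jY_j^\chi,\qquad\frac{\tau}{kR^{N+2}}\sum_i\io(R^2|\nabla Z_i|^2+Z_i^2)\dd x\le C\,4^jY_j^\chi.
$$
On $\{z_i>l_{j+1}\}\cap\Omega_{\rho_{j+1}}$ we have $Z_i\ge2^{-j-3}$. Hence \eqref{sob} gives $Y_{j+1}\le C\,512^jY_j^{1+1/(2N)}$, and $Y_j\to0$ if $Y_0$ is small enough.
\end{proof}

In the next two lemmas $C_*$ depends only on the data, and $\eta$ denotes the smaller of the two resulting constants. The first lemma says that a lower bound persists once it has been attained.

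\begin{lemma}\label{lper}
Let $k>0$, and let $p_{i_0}\ge m+2k$ and $p_i\ge m$ in $\Omega_R$ for $i_0<i\le i_1$.
\begin{enumerate}
\item[{\rm(a)}] If $h$ is nonincreasing and vanishes on $[m+k,\infty)$, then for $i_0<j\le i_1$
\begin{equation}\label{help}
-\sum_{i=i_0+1}^jh(p_i)\Delta\theta_i\ge ck\int_{p_j}^\infty h(\alpha)\dd\alpha\qquad\text{a.e.\ in }\Omega_R.
\end{equation}
\item[{\rm(b)}] If $R\le\delta\le k$ and $\tau\sum_i|\{p_i<m+\delta\}\cap\Omega_R|\le\eta kR^{N+2}$, then $p_i\ge m+\delta/2$ in $\Omega_{R/2}$ for $i_0\le i\le i_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For relays with $\beta\ge m+2k$ we use \eqref{e1} with $s'=\beta$. Their contribution is nonnegative since $h(\beta)=0$. The remaining relays have $w_{i_0}=1$, and \eqref{e1} with $s'=\alpha$ shows that each contributes at least $h(\alpha)(1-w_j)\ge0$. Those with $p_j<\alpha<m+k<\beta<m+2k$ have $w_j=0$ and lie in the triangle $-P\le\alpha<\beta\le P$. This proves \eqref{help}.

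(b) Put $z_i=(m+\delta-p_i)/\delta$ and $h(s)=(m+\delta-\delta l-s)^+$, so that $h(p_i)=\delta(z_i-l)^+$. We sum \eqref{cac} up to $j$ and use \eqref{help}. Since $\rho'-\rho\le\delta$, this gives
$$
k\delta^2\io\big((z_j-l)^+\big)^2\zeta^2\dd x+\delta^2\tau\sum_{i\le j}\io|\nabla(z_i-l)^+|^2\zeta^2\dd x\le\frac{C\delta^2kR^{N+2}}{(\rho'-\rho)^2}Y(l,\rho').
$$
As $z_j\le1$, this implies \eqref{dg}, and Lemma~\ref{ldg} applies.
\end{proof}

The second lemma creates a lower bound in a time interval in which the relays with $\alpha<m$ are almost inactive.

\begin{lemma}\label{lramp}
Let $R\le k\le1$, $-P\le m\le P-k$, $kR^2\le t_{i_1}-t_{i_0}\le2kR^2$, and $p_i\ge m$ in $\Omega_R$ for $i_0\le i\le i_1$. Assume that
$$
\tau\sum_i|\{p_i<m+k\}\cap\Omega_R|\le\eta kR^{N+2},\qquad\sum_i\int_{\Omega_R}\int_{\{\alpha<m\}}|\Delta w_i|\dd\mu_x\dd x\le k^{2N+3}R^N.
$$
Then $p_{i_1}\ge m+k/2$ in $\Omega_{R/2}$.
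\end{lemma}

\begin{proof}
We use levels which rise in time. Put
$$
\ell_i=m+k\frac{i-i_0}{i_1-i_0},\qquad z_i=\frac{\ell_i-p_i}k,\qquad h_i(s)=(\ell_i-kl-s)^+,
$$
so that $h_i(p_i)=k(z_i-l)^+\le k$ in $\Omega_R$. For each relay let $W_i=h_i(\beta)(1-w_i)$. By \eqref{r1}, $0\le W_i\le h_i(p_i)$, and in particular $W_{i_0}=0$. We claim that
\begin{equation}\label{ramp}
-h_i(p_i)\Delta w_i\ge\Delta W_i-\frac k{i_1-i_0}\,\mathbf 1_{\{z_i>l\}}\mathbf 1_{\{m\le\beta\le m+k\}}.
\end{equation}
If $z_i\le l$, then $h_i(p_i)=W_i=0$ and the claim is obvious. Otherwise \eqref{e1} bounds the left-hand side from below by $\Delta W_i-(h_i(\beta)-h_{i-1}(\beta))(1-w_{i-1})$. The last product is at most $k/(i_1-i_0)$, and it vanishes unless $m\le p_{i-1}\le\beta\le m+k$.

We sum \eqref{ramp} up to $j$ and integrate with respect to $\zeta^2\dd\mu_x\dd x$, with a cutoff between $\rho$ and $\rho'$. Write $Y=Y(l,\rho')$, and note that $\sum_i|\{z_i>l\}\cap\Omega_{\rho'}|\le(i_1-i_0)R^NY$.

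The relays with $m\le\alpha<\beta\le m+k$ have measure at most $Ck^2$, and those with $p_j<\alpha$ have $w_j=0$. Hence the relays with $\alpha\ge m$ contribute at least
$$
c\io h_j(p_j)^3\zeta^2\dd x-Ck^3R^NY.
$$
The strip $m\le\beta\le m+k$ has measure at most $Ck$, so that the relays with $\alpha<m$ contribute at least $-Ck^2R^NY$. By the last assumption they also contribute at least $-k^{2N+4}R^N$. We have
$$
\min\{Y/k,\,k^{2N+1}\}\le(Y/k)^\chi k^{(2N+1)(1-\chi)}=Y^\chi,
$$
so their contribution is at least $-Ck^3R^NY^\chi$. We insert these bounds into the sum of \eqref{cac} with $h=h_i$, whose right-hand side is at most $Ck^3R^{N+2}(\rho'-\rho)^{-2}Y$. Division by $k^3$ gives \eqref{dg}. Since $Y(0,R)\le\eta$, Lemma~\ref{ldg} yields $z_{i_1}\le1/2$ in $\Omega_{R/2}$.
\end{proof}

\subsection{Reduction of the oscillation}

For fixed $x_0\in\bar\Omega$ and $0\le j\le n$, let $O(\rho,S)$ be the essential oscillation of $p_i(x)$ over $x\in\Omega_\rho$ and all $i\ge0$ with $t_j-S\le t_i\le t_j$.

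\begin{proposition}\label{posc}
For every $\omega>0$ there are $\varrho,\tau_0>0$ such that $O(\varrho,\varrho^2)\le\omega$ for all $\tau\le\tau_0$, $x_0$, and $j$.
\end{proposition}

\begin{proof}
Let $\omega\le1$. We choose, in this order and depending only on $\omega$ and the data, constants $k\le\omega/16$, $K\ge1/k$, and $\delta\le k/4$ with the following property. If $R\le\delta$, $\tau\le\delta R^2$, and $\osc_{\Omega_R}p_0\le\omega/2$, then
\begin{equation}\label{red}
O(2AR,KR^2)\ge\omega\quad\Rightarrow\quad O(R/8,R^2)\le O(2AR,KR^2)-\delta/2.
\end{equation}
The assertion follows by applying \eqref{red} at most $1+4P/\delta$ times, with $R$ divided each time by $16A\sqrt K$. The first radius can be chosen independently of $x_0$ because $p_0$ is uniformly continuous.

Let $m$ and $M$ be the essential infimum and supremum entering $O(2AR,KR^2)$, and let $D=M-m\ge\omega$. In Steps 1 and 2 we find $i_1$ with $t_j-KR^2\le t_{i_1}\le(t_j-R^2)^+$ such that, up to the symmetry \eqref{sym},
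\begin{equation}\label{lift}
p_{i_1}\ge m+k/2\quad\text{in }\Omega_{R/2}.
\end{equation}
If $t_j<KR^2$, we simply take $i_1=0$, since either $p_0\ge m+\omega/4$ or $p_0\le M-\omega/4$ in $\Omega_R$. So let $t_j\ge KR^2$.

\smallskip\noindent\emph{Step 1: choice of a time interval.} The interval $[t_j-KR^2,t_j-R^2]$ contains at least $K/(4k)$ consecutive grid intervals with lengths in $[kR^2,2kR^2]$. Let $I$ be the set of time steps in their union. Put
$$
h(s)=\frac1{s-m+k}-\frac1{M-s+k}\quad\text{for }s\in[m,M],
$$
and extend $h$ by constants. On $[m,M]$ we have $|h|\le1/k$, $h^2\le|h'|$, and $c\le|h'|\le2/k^2$. Define
\begin{align*}
\mathcal A_i&=\int_{\Omega_{AR}}\Big(\tau|h'(p_i)||\nabla p_i|^2+\int(h(\alpha)-h(\beta))|\Delta w_i|\dd\mu_x\Big)\dd x,\\
\Gamma_i&=\int_{\Omega_R}\int_{\{\alpha<m\}\cup\{\beta>M\}}|\Delta w_i|\dd\mu_x\dd x.
\end{align*}
We use \eqref{cac} with a cutoff between $AR$ and $2AR$, together with \eqref{e2}, where the first term on the right telescopes. Since $R\le k$, we get $\sum_I\mathcal A_i\le C(1/k+K)R^N\le CKR^N$. By \eqref{r2}, a relay with $\alpha<m$ or $\beta>M$ switches at most once during $I$, so that $\sum_I\Gamma_i\le CR^N$. Hence one of the intervals, say $(t_{i_0},t_{i_1}]$, satisfies
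\begin{equation}\label{quiet}
\sum_{i_0<i\le i_1}(\mathcal A_i+K\Gamma_i)\le CkR^N,
\end{equation}
with $C$ independent of $k$ and $K$.

\smallskip\noindent\emph{Step 2: proof of \eqref{lift}.} By symmetry we may assume that $p_{i_0}\ge m+D/2$ on at least half of $\Omega_R$. If $p_i(x)<m+D/4$ at such a point $x$ for some $i_0<i\le i_1$, then all relays with
$$
\tfrac14D<\alpha-m<\tfrac5{16}D,\qquad\tfrac7{16}D<\beta-m<\tfrac12D
$$
have switched at $x$. They have measure at least $c\omega^2$ and satisfy $h(\alpha)-h(\beta)\ge c\omega$. By \eqref{quiet}, these points $x$ form a set of measure at most $Ck\omega^{-3}R^N$, which is less than $|\Omega_R|/4$ for small $k$. We may therefore apply \eqref{poin}, for each $i_0<i\le i_1$, to
$$
Z_i=\log^+\frac{D/4+k}{(p_i-m)^++k}.
$$
We have $|\nabla Z_i|^2\le|h'(p_i)||\nabla p_i|^2$ in $\Omega_{AR}$, and $Z_i\ge\log(\omega/(8k))$ where $p_i<m+k$. Thus \eqref{quiet} gives
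$$
\tau\sum_{i_0<i\le i_1}|\{p_i<m+k\}\cap\Omega_R|\le\frac{CkR^{N+2}}{\log^2(\omega/(8k))}.
$$
We fix $k$ so small that the right-hand side is at most $\eta kR^{N+2}$. Then we fix $K$ so large that \eqref{quiet} implies $\sum_{i_0<i\le i_1}\Gamma_i\le k^{2N+3}R^N$. Lemma~\ref{lramp} yields \eqref{lift}.

\smallskip\noindent\emph{Step 3: propagation up to $t_j$.} For $s\ge m$ let now
$$
h(s)=\Big(\frac1{s-m+\delta}-\frac1{k/4+\delta}\Big)^+,
$$
extended by a constant for $s<m$. Then $h^2\le|h'|\le\delta^{-2}\le R^{-2}$ on $[m,\infty)$, and $\int_{m+\delta}^\infty h\ge\log(k/(8\delta))-1$. We sum \eqref{cac} from $i_1+1$ on, with a cutoff between $R/4$ and $R/2$. By \eqref{lift}, inequality \eqref{help} holds in $\Omega_{R/2}$ with initial index $i_1$ and with $k/4$ in place of $k$. It follows that
$$
k\Big(\log\frac k{8\delta}-1\Big)\,|\{p_i<m+\delta\}\cap\Omega_{R/4}|\le CKR^N\qquad\text{for }i_1<i\le j.
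$$
Since $t_j-t_{i_1}\le KR^2$, we can fix $\delta$ so small that Lemma~\ref{lper}\,(b) applies with $R/4$ and $k/4$ in place of $R$ and $k$. Hence $p_i\ge m+\delta/2$ in $\Omega_{R/8}$ for $i_1\le i\le j$, which proves \eqref{red}.
\end{proof}

\subsection{The initial layer}

\begin{lemma}\label{lini}
If $u_0$ is Lipschitz continuous, then for all $j$
\begin{equation}\label{layer}
|u_j-u_0|_\infty\le Ct_j^{1/3},\qquad\tau\sum_{i=1}^j|\nabla p_i|_2^2\le Ct_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta=\max_{i\le j}|u_i-u_0|_\infty>0$. Take $R=c\Theta$ with $c$ so small that $R\le\min\{R_0,\Theta/2\}$ and $\osc_{\Omega_R}p_0\le\Theta/16$ for all $x_0$. Suppose that $t_j|B_R|\le\eta\Theta R^{N+2}/2$. Then Lemma~\ref{lper}\,(b) applies with $i_0=0$, $m=\inf_{\Omega_R}p_0-\Theta$, and $k=\delta=\Theta/2$. It gives $p_i\ge p_0-13\Theta/16$ in $\Omega_{R/2}$ for $i\le j$. Since $x_0$ is arbitrary, we get by symmetry $\Theta\le13\Theta/16$, a contradiction. Hence $t_j\ge c\Theta^3$.

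Next, we use \eqref{e1} with $h(s)=p_0(x)-s$, and with $s'$ the point of $[\alpha,\beta]$ nearest to $p_0(x)$. By \eqref{r1},
$$
\sum_{i=1}^j(p_i-p_0)\Delta w_i\ge(s'-p_0)(w_j-w_0)\ge0.
$$
The second estimate now follows by testing \eqref{abs} by $p_i-p_0$ and summing over $i$.
\end{proof}

\section{Convexity estimate}\label{conv}

In this section $G$ is semiconvex, Hypothesis~\ref{h2} holds, and $a>(2q-1)/3$. Put
$$
e_i=\Delta u_i/\tau,\qquad d_i=\Delta\theta_i/\tau,\qquad f(e)=|e|^{q-2}e.
$$
All increments $\Delta\xi_i^r$ have the sign of $e_i$, and $|\Delta\xi_i^r|\le\tau|e_i|$. Furthermore, every relay with both thresholds strictly between $p_{i-1}$ and $p_i$ switches at step $i$. Hence
\begin{equation}\label{de}
d_ie_i\ge0,\qquad c\tau|e_i|^2\le|d_i|\le C|e_i|,\qquad\int_0^U|\Delta\xi_i^r/\tau|^q\dd r\le C|d_i||e_i|^{q-1}.
\end{equation}
We introduce the quantities
\begin{gather*}
H_i=\io|d_i||e_i|^{q-1}\dd x,\qquad Y_i=\io|d_i||e_i|^q\dd x,\qquad X_i=\io|e_i|^q(1+|\nabla p_i|^2)\dd x,\\
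D_i=\io|e_i|^{q-2}|\nabla e_i|^2\dd x,\qquad Z_i=\io|e_i|^{q+1}\dd x.
\end{gather*}

\begin{lemma}\label{lconv}
For $i\ge2$ we have $\io\Delta d_i\,f(e_i)\dd x\ge\frac1q\Delta H_i+c\tau Z_i-C\tau(Y_i+Y_{i-1})$.
\end{lemma}

\begin{proof}
We argue pointwise. If $e_ie_{i-1}\le0$, then by \eqref{de}
$$
\Delta d_i\,f(e_i)\ge|d_i||e_i|^{q-1}\ge\tfrac1q|d_i||e_i|^{q-1}+c\tau|e_i|^{q+1}.
$$
Otherwise, let for instance $e_i,e_{i-1}>0$. Then $c_i=d_i/e_i$ and $c_{i-1}=d_{i-1}/e_{i-1}$ are consecutive secant slopes of one ascending branch $B$. By Young's inequality,
$$
\Delta d_i\,f(e_i)\ge\frac1q(c_ie_i^q-c_{i-1}e_{i-1}^q)+\frac{q-1}q(c_i-c_{i-1})e_i^q.
$$
The function $B'(u)+LB(u)-\gamma u$ is nondecreasing. Comparing its mean values over $(u_{i-2},u_{i-1})$ and $(u_{i-1},u_i)$, we get $c_i-c_{i-1}\ge\gamma\tau e_i/2-L\tau(d_i+d_{i-1})$. Since $\mathrm e^{Lu}B'(u)$ is nondecreasing as well, we have $c_{i-1}\le Cc_i$. Distinguishing the cases $e_i\le e_{i-1}$ and $e_i>e_{i-1}$, we obtain $d_{i-1}e_i^q\le d_{i-1}e_{i-1}^q+Cd_ie_i^q$, and the assertion follows.
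\end{proof}

The terms $X_i$ and $Y_i$ have the same scaling as $D_i$ and $Z_i$. They can nevertheless be absorbed thanks to the continuity estimate, by a device known from the theory of equations with quadratic gradient growth \cite{lsu}.

\begin{lemma}\label{labs}
For each $\ve\in(0,1)$ there are $C_\ve,\tau_\ve>0$ such that for $\tau\le\tau_\ve$ and $i\ge1$
$$
X_i+Y_i+H_i/t_i\le C\ve(D_i+Z_i)+C_\ve t_i^{-2(q+1)/3}(1+|\nabla p_i|_2^2),
$$
with $C$ independent of $\ve$.
\end{lemma}

\begin{proof}
We omit the index $i$ and write $E=|e|_q^q$. There is a Lipschitz function $g$ with
$$
|p-g|_\infty\le\Theta:=\min\{\ve,Ct^{1/3}\},\qquad|\nabla g|_\infty\le C_\ve.
$$
Indeed, if $Ct^{1/3}\le\ve$ we take $g=p_0$ by \eqref{layer}. Otherwise we combine local mean values of $p$ by a partition of unity and use Proposition~\ref{posc}.

Testing \eqref{abs} by $|e|^{q-1}e$ and by $(p-g)|e|^q$, we find
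$$
Y\le C\sqrt{XD}+CE,\qquad X\le C\Theta(Y+\sqrt{XD})+C_\ve E.
$$
By Young's inequality, it follows that
\begin{equation}\label{XY}
X\le C\Theta^2D+C_\ve E,\qquad Y\le\ve D+CX/\ve+CE\le C\ve D+C_\ve E.
\end{equation}
Testing \eqref{abs} by $f(e)$ gives
$$
\frac Ht\le\ve D+\frac C{\ve t^2}\io|e|^{q-2}(1+|\nabla p|^2)\dd x+\frac Ct\io|e|^{q-1}\dd x.
$$
Here we use the pointwise bound $C\ve^{-1}t^{-2}|e|^{q-2}\le\ve t^{-2/3}|e|^q+C_\ve t^{-2(q+1)/3}$. By \eqref{XY} and the choice of $\Theta$, we have $\ve t^{-2/3}X\le C\ve D+C_\ve t^{-2/3}E$. The remaining terms satisfy
$$
C_\ve\io\big(|e|^q+t^{-2/3}|e|^q+t^{-1}|e|^{q-1}\big)\dd x\le\ve Z+C'_\ve t^{-2(q+1)/3},
$$
and the proof is complete.
\end{proof}

\begin{proposition}\label{pconv}
For all sufficiently small $\tau$ we have
\begin{equation}\label{main}
\max_{1\le j\le n}t_j^aH_j+\tau\sum_{i=1}^nt_i^a(Z_i+D_i)\le C.
\end{equation}
\end{proposition}

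\begin{proof}
For $i\ge2$ we test the difference of \eqref{dis} at steps $i$ and $i-1$ by $f(e_i)$. The flux difference equals $\tau\kappa^{i-1}\nabla e_i+(\kappa^i-\kappa^{i-1})\nabla p_i$, and $|\kappa^i-\kappa^{i-1}|\le C\tau|e_i|$. Put $e_i^*=\Delta u_i^*/\tau$. Since $\Delta v_i/\tau$ is bounded, we have
$$
(e_i-\Delta v_i/\tau)f(e_i)\ge-C,\qquad(e_i-e_i^*)f(e_i)\ge-C|e_i^*|^q.
$$
Lemma~\ref{lconv} thus gives
$$
\Delta H_i+c\tau(Z_i+D_i)\le C\tau\Big(X_i+Y_i+Y_{i-1}+1+\ipo|e_i^*|^q\dd S\Big).
$$
We multiply by $t_i^a$ and sum over $i=2,\dots,j$, using $t_i^a\le Ct_{i-1}^a$ and $t_i^a-t_{i-1}^a\le C\tau t_{i-1}^{a-1}$. By \eqref{layer} we have $|e_1|_\infty\le C\tau^{-2/3}$ and $|\nabla e_1|_2\le C/\tau$, so that $\tau t_1^a(Z_1+D_1)\le C$. Consequently,
$$
t_j^aH_j+c\tau\sum_{i=1}^jt_i^a(Z_i+D_i)\le C+C\tau\sum_{i=1}^jt_i^a(X_i+Y_i+H_i/t_i).
$$
We now apply Lemma~\ref{labs} with a small fixed $\ve$. Since $a-2(q+1)/3>-1$, the second estimate in \eqref{layer} and summation over dyadic time intervals show that
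$$
\tau\sum_{i=1}^nt_i^{a-2(q+1)/3}(1+|\nabla p_i|_2^2)\le C.
$$
This proves \eqref{main}.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{proof}

\subsection{Existence and regularity}

Let $\hat u^{(n)}$ and $\bar u^{(n)}$ be the piecewise linear and piecewise constant interpolates of $\{u_i\}$, and similarly for the other sequences. By Propositions~\ref{pmax} and~\ref{posc} and the Arzel\`a-Ascoli argument, a subsequence of $\hat u^{(n)}$, and of $\bar u^{(n)}$, converges in $L^\infty(Q)$ to a function $u\in C(\bar Q)$ with $u(\cdot,0)=u_0$.

By \eqref{mono}, $\xi_i^r$ is the value at $t_i$ of the play with input $\hat u^{(n)}$. Since the play is nonexpansive, the interpolates of $\xi_i^r$ and $\theta_i$ converge uniformly to $\xi^r$ and $\theta=G[u]$. The interpolates of $v_i$ converge uniformly to the solution of $v_t+v=u$, $v(0)=v_0$. By \eqref{energy} and \eqref{abs}, $\bar u^{(n)}\to u$ weakly in $L^2(0,T;V)$ and $\hat\theta^{(n)}_t\to\theta_t$ weakly in $L^2(0,T;V^*)$. Finally, $\kappa(x,\bar\theta^{(n)})\to\kappa(x,\theta)$ boundedly a.e. We can thus pass to the limit in \eqref{dis}. Condition \eqref{diss} follows from \eqref{energy}, the lower semicontinuity of the variation, and Fatou's lemma. This proves (i).

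Under the assumptions of (ii), the bound for $u(t)-u_0$ follows from \eqref{layer}. Estimate \eqref{reg} follows from \eqref{main} and \eqref{de} by weak lower semicontinuity. By H\"older's inequality, $\hat u_t^{(n)}$ is bounded in $L^\ell(Q)$ for $\ell<(q+1)/(1+a)$, and this quotient tends to $3/2$ as $a\searrow(2q-1)/3$. Since $|\theta_t|\le C|u_t|$, part (ii) is proved.

\subsection{A weighted estimate for the pressure gradient}

From now on the assumptions of (iii) hold, and $(u,v)$ is the solution from (ii). We take $q=9N$ and $a=6N$ in \eqref{reg}, so that for a.e.\ $t$
\begin{equation}\label{known}
|u(t)-u_0|_\infty\le Ct^{1/3},\qquad\io\int_0^\infty|\xi^r_t|^{9N}\dd r\dd x\le Ct^{-6N},\qquad|\theta_t(t)|_{9N}\le Ct^{-2/3}.
\end{equation}
The gradient of $p$ need not be bounded in a Lipschitzian domain. The following lemma serves as a substitute.

\begin{lemma}\label{lw}
Let $M=t^{-5/12}$. There is $\sigma>2$ such that for a.e.\ $t$ and all $z\in V\cap L^\infty(\Omega)$
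\begin{equation}\label{weight}
M^{2-\sigma}\io z^2|\nabla p|^\sigma\dd x\le C\Big(\|z\|_V^2+\io|\theta_t|z^2\dd x\Big).
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{pde} by $pz^2$ and using the boundedness of $p$, we get
\begin{equation}\label{hardy}
\io z^2|\nabla p|^2\dd x\le C\Big(\|z\|_V^2+\io|\theta_t|z^2\dd x\Big).
\end{equation}
It therefore suffices to bound the left-hand side of \eqref{weight} by $C\io(z^2(1+|\nabla p|^2)+|\nabla z|^2)\dd x$.

Cover $\bar\Omega$ by finitely many patches, each compactly contained in a coordinate chart. In a boundary chart we flatten $\partial\Omega$ by a Lipschitz shear and reflect $p$ and $z$ evenly. The bounded boundary flux then becomes the divergence of a bounded field. Thus, in each chart,
$$
-\dive(\mathbb A\nabla p)=F_0+\dive F,\qquad|F|\le C,\qquad\|F_0\|_{L^{9N}}\le Ct^{-2/3},
$$
where $\mathbb A$ is measurable, bounded, and uniformly elliptic. Let $\varrho=\varrho_0t^{3/4}$, with $\varrho_0$ so small that balls of radius $64\varrho$ centered in a patch lie in its chart. Write $[g]_{R,\ell}=(|B_R|^{-1}\int_{B_R}|g|^\ell)^{1/\ell}$. For $R\le32\varrho$ we have $R[F_0]_{R,9N}\le CR^{8/9}t^{-2/3}\le C$.

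The interior estimates of De Giorgi and Caccioppoli (see \cite[Chapter~8]{gt}) and of Meyers \cite{mey} now provide $\vartheta\in(0,1)$ and $\sigma>2$, independent of $t$, such that for concentric balls and $R\le16\varrho$
\begin{gather}\nonumber
\osc_{B_R}p\le C(R/\varrho)^\vartheta\Big(\osc_{B_{32\varrho}}p+\varrho\Big),\qquad[\nabla p]_{R,2}\le C\Big(R^{-1}\osc_{B_{2R}}p+1\Big),\\ \label{mey}
[\nabla p]_{R,\sigma}\le C\big([\nabla p]_{2R,2}+1\big).
\end{gather}
We decrease $\sigma>2$ so that $\sigma(1-\vartheta)<2$. By \eqref{known}, $\osc_{B_{32\varrho}}p\le Ct^{1/3}\le CM\varrho$. Hence
\begin{equation}\label{mor}
[\nabla p]_{R,\sigma}\le CM(R/\varrho)^{\vartheta-1}\qquad\text{for }R\le4\varrho.
\end{equation}

Let $B'\subset B$ be concentric balls of radii $\varrho$ and $2\varrho$ centered in a patch, and let $\bar z$ be the mean value of $z$ over $B$. We claim that
\begin{equation}\label{trace}
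\int_B|z-\bar z|^2|\nabla p|^\ell\dd x\le CM^\ell\varrho^2\int_B|\nabla z|^2\dd x\qquad\text{for }\ell\in\{2,\sigma\}.
\end{equation}
This is a simple case of Adams' trace inequality \cite{ada}. To prove it, fix $0<\delta<2-\sigma(1-\vartheta)$. The bound $|z(x)-\bar z|\le C\int_B|\nabla z(x')||x-x'|^{1-N}\dd x'$ and the Cauchy-Schwarz inequality give
$$
|z(x)-\bar z|^2\le C\varrho^\delta\int_B|\nabla z(x')|^2|x-x'|^{2-\delta-N}\dd x'.
$$
By \eqref{mor} and summation over dyadic annuli, $\int_B|\nabla p(x)|^\ell|x-x'|^{2-\delta-N}\dd x\le CM^\ell\varrho^{2-\delta}$ for $x'\in B$. Fubini's theorem yields \eqref{trace}.

By \eqref{mey} and \eqref{mor}, $\int_{B'}|\nabla p|^\sigma\dd x\le CM^{\sigma-2}\int_B(1+|\nabla p|^2)\dd x$. Using \eqref{trace} first with $\ell=\sigma$ and then with $\ell=2$, together with $M\varrho\le C$, we obtain
\begin{align*}
\int_{B'}z^2|\nabla p|^\sigma\dd x&\le CM^{\sigma-2}\int_B\big(\bar z^2(1+|\nabla p|^2)+|\nabla z|^2\big)\dd x\\
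&\le CM^{\sigma-2}\int_B\big(z^2(1+|\nabla p|^2)+|\nabla z|^2\big)\dd x.
\end{align*}
It remains to sum over a covering of the patches by balls $B'$ such that the balls $B$ have bounded overlap.
\end{proof}

\subsection{Uniqueness}

Let $(\check u,\check v)$ be any solution, with plays $\check\xi^r$ and saturation $\check\theta$. Tildes denote differences, for example $\tilde u=\check u-u$. We enlarge $U$ so that $|\check u|<U$, and take the corresponding $\phi_0,\phi_1,\bar\phi$. With $\sigma$ from Lemma~\ref{lw} and $\ve\in(0,1)$ to be chosen, we now put
$$
m=\frac{2\sigma}{\sigma-2},\qquad S(s)=\min\{|s|,\ve\},\qquad f(s)=S(s)^{m-1}\sign s,\qquad z=S(\tilde u)^{m/2},
$$
and
\begin{gather*}
\mathcal E=\io\int_0^US(\tilde\xi^r)^m\dd r\dd x,\qquad\mathcal D=\io\int_0^U|\xi_t^r|\,|f(\tilde u)-f(\tilde\xi^r)|\dd r\dd x,\\
\mathcal I=\io\int_0^U|\xi^r_t|\max\{S(\tilde u),S(\tilde\xi^r)\}^m\dd r\dd x.
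\end{gather*}

\begin{lemma}\label{lent}
For all $t\in(0,T]$ we have
$$
\int_0^t\langle\tilde\theta_t,f(\tilde u)\rangle\dd t'\ge\frac{\phi_0}m\,\mathcal E(t)+\int_0^t(\phi_0\mathcal D-\bar\phi\,\mathcal I)\dd t'.
$$
\end{lemma}

\begin{proof}
Fix $x$ and $r$ and omit them from the notation. The relative entropy
$$
E(\check\xi,\xi)=\int_\xi^{\check\xi}f(s-\xi)\phi(s)\dd s\ge\frac{\phi_0}mS(\tilde\xi)^m
$$
is a $C^1$ function with $\partial_1E=f(\tilde\xi)\phi(\check\xi)$ and
$$
\partial_2E=-f(\tilde\xi)\phi(\xi)-\int_0^{\tilde\xi}f'(s)\big(\phi(\xi+s)-\phi(\xi)\big)\dd s.
$$
The last integral is bounded in modulus by $\bar\phi S(\tilde\xi)^m$.

Where $\check\xi$ increases, we have $\check u=\check\xi+r$ and $u\le\xi+r$, hence $\tilde u\ge\tilde\xi$. Where $\check\xi$ decreases, $\tilde u\le\tilde\xi$. The opposite inequalities hold where $\xi$ increases or decreases. The chain rule for continuous functions of bounded variation, together with $E=0$ at $t=0$, therefore gives
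\begin{equation}\label{point}
\int_0^tf(\tilde u)\dd\big(\psi(\check\xi)-\psi(\xi)\big)\ge E(\check\xi(t),\xi(t))+\int_0^t|\xi_t|\big(\phi_0|f(\tilde u)-f(\tilde\xi)|-\bar\phi S(\tilde\xi)^m\big)\dd t'.
\end{equation}
We integrate \eqref{point} over $x$ and $r$. Since $u_t\in L^1(Q)$, the term with $\psi(\xi)$ gives $-\int_0^t\langle\theta_t,f(\tilde u)\rangle\dd t'$. It remains to show that
\begin{equation}\label{fatou}
\int_0^t\langle\check\theta_t,f(\tilde u)\rangle\dd t'\ge\io\int_0^U\int_0^tf(\tilde u)\dd\psi(\check\xi^r)\dd r\dd x.
\end{equation}

Extend all functions to negative times by their initial values, and let $\partial^\delta$ be the backward difference quotient with step $\delta$. The left-hand side of \eqref{fatou} is the limit as $\delta\to0$ of $\io\int_0^UJ_\delta\dd r\dd x$, where
$$
J_\delta(x,r)=\int_0^tf(\tilde u)\,\partial^\delta\psi(\check\xi^r)\dd t'\ \longrightarrow\ \int_0^tf(\tilde u)\dd\psi(\check\xi^r)\qquad\text{for a.e.\ }(x,r).
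$$
We have $|f(\tilde u)-f(\check\xi^r-u)|\le Cr$. By the monotonicity of $f$ and the Lipschitz continuity of $E$,
$$
f(\check\xi^r-u)\,\partial^\delta\psi(\check\xi^r)\ge\partial^\delta E(\check\xi^r,u)-C|\partial^\delta u|.
$$
Hence $J_\delta\ge-C(1+r\Var\check\xi^r+\Var u)$. This lower bound is integrable by \eqref{diss}, and Fatou's lemma gives \eqref{fatou}.
\end{proof}

We test the difference of Eq.~\eqref{pde} for the two solutions by $f(\tilde u)$. The boundary term is nonnegative. The flux difference is $\kappa(x,\check\theta)\nabla\tilde u+(\kappa(x,\check\theta)-\kappa(x,\theta))\nabla p$, and
$$
f'(\tilde u)|\nabla\tilde u|^2=\frac{4(m-1)}{m^2}|\nabla z|^2,\qquad\tilde v_tf(\tilde u)=(\tilde u-\tilde v)f(\tilde u)\ge\frac12z^2-C|\tilde v|^m.
$$
By Lemma~\ref{lent} and Young's inequality,
\begin{equation}\label{uni}
\mathcal E(t)+\int_0^t(\|z\|_V^2+\mathcal D)\dd t'\le C\int_0^t\Big(\mathcal I+|\tilde v|_m^m+\io S(\tilde u)^{m-2}\tilde\theta^2|\nabla p|^2\dd x\Big)\dd t'.
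\end{equation}
Here and below $C$ is independent of $\ve$.

In the last term, we place the whole singular weight on $\tilde u$, whose gradient is under control. Since $2m/(m-2)=\sigma$, we have for each $\delta>0$
$$
S(\tilde u)^{m-2}\tilde\theta^2|\nabla p|^2\le\delta M^{2-\sigma}z^2|\nabla p|^\sigma+C_\delta M^2|\tilde\theta|^m.
$$
Furthermore, $\io|\theta_t|z^2\dd x\le\phi_1\mathcal I$, and $|\tilde\theta|_m^m\le C_\ve\mathcal E$ because $\tilde\xi^r$ is bounded. Lemma~\ref{lw} thus yields
\begin{equation}\label{uni1}
\io S(\tilde u)^{m-2}\tilde\theta^2|\nabla p|^2\dd x\le C\delta(\|z\|_V^2+\mathcal I)+C_{\delta,\ve}\,t^{-5/6}\mathcal E.
\end{equation}

To estimate $\mathcal I$, note that $S^m=|f|^{m/(m-1)}$ and $m>2$. Hence
$$
\max\{S(\tilde u),S(\tilde\xi^r)\}^m\le\min\{S(\tilde u),S(\tilde\xi^r)\}^m+2\ve|f(\tilde u)-f(\tilde\xi^r)|.
$$
Put $K=K_0t^{-5/6}$ and $\Xi=\int_0^U(|\xi_t^r|-K)^+\dd r$. By \eqref{known},
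$$
|\Xi|_N^N\le CK^{-8N}\io\int_0^U|\xi_t^r|^{9N}\dd r\dd x\le CK_0^{-8N}t^{2N/3}.
$$
Since $V\subset L^{2N/(N-1)}(\Omega)$, we obtain
\begin{equation}\label{uni2}
\mathcal I\le2\ve\mathcal D+K\mathcal E+\io\Xi z^2\dd x\le2\ve\mathcal D+K_0t^{-5/6}\mathcal E+CK_0^{-8}\|z\|_V^2.
\end{equation}

We insert \eqref{uni1} and \eqref{uni2} into \eqref{uni}, and fix first $\delta$ small, then $\ve$ small, and then $K_0$ large. By \eqref{ode} and the boundedness of $\tilde u$, we have $|\tilde v(t)|_m^m\le C_\ve\int_0^t|z|_2^2\dd t'$. The function $\mathcal F(t)=\mathcal E(t)+\int_0^t|z|_2^2\dd t'$ therefore satisfies
$$
\mathcal F(t)\le C'\int_0^t(t')^{-5/6}\mathcal F(t')\dd t'
$$
with a constant $C'$. Gronwall's lemma gives $\mathcal F=0$, hence $\check u=u$ and $\check v=v$. The proof of Theorem~\ref{t1} is complete.

\section{Conclusions}

The model of \cite{gravi} has a solution with continuous pressure for every regular Preisach operator and every continuous initial pressure. Convexity of the branches is used only to estimate the time derivative, and then only in the weak form of Definition~\ref{dsc}, which every Lipschitz density satisfies. For such densities and data as in Theorem~\ref{t1}\,(iii), the solution is unique even though the permeability depends on the hysteretic saturation.

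We have not proved uniqueness under the hypotheses of part (i) alone, that is, for a merely measurable density or a merely continuous initial pressure. Densities which vanish on open sets, corresponding to full saturation at finite pressure, are also outside the scope of Theorem~\ref{t1}.

\begin{thebibliography}{99}

\bibitem{ada} D.~R. Adams, Traces of potentials arising from translation invariant operators, \emph{Ann. Scuola Norm. Sup. Pisa} \textbf{25} (1971), 203--217.

\bibitem{bavi} F.~Bagagiolo, A.~Visintin, Hysteresis in filtration through porous media, \emph{Z. Anal. Anwend.} \textbf{19} (2000), 977--997.

\bibitem{daf} C.~M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} \textbf{70} (1979), 167--179.

\bibitem{dib} E.~DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{colli} C.~Gavioli, P.~Krej\v c\'\i, Degenerate diffusion with Preisach hysteresis, \emph{Discrete Contin. Dyn. Syst. Ser. S} \textbf{16} (2023), 3677--3708.

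\bibitem{perme} C.~Gavioli, P.~Krej\v c\'\i, Degenerate diffusion in porous media with hysteresis-dependent permeability, \emph{Discrete Contin. Dyn. Syst.} (2025).

\bibitem{gravi} C.~Gavioli, P.~Krej\v c\'\i, Deformable porous media with degenerate hysteresis in gravity field, \emph{Math. Eng.} \textbf{7} (2025), 35--60; arXiv:2405.10764.

\bibitem{speed} C.~Gavioli, P.~Krej\v c\'\i, Diffusion in porous media with hysteresis and bounded speed of propagation, arXiv:2410.06622.

\bibitem{gt} D.~Gilbarg, N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{hilp} M.~Hilpert, On uniqueness for evolution problems with hysteresis, in: \emph{Mathematical Models for Phase Change Problems}, Birkh\"auser, 1989, 377--388.

\bibitem{book} P.~Krej\v c\'\i, \emph{Hysteresis, Convexity and Dissipation in Hyperbolic Equations}, Gakk\=otosho, Tokyo, 1996.

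\bibitem{lsu} O.~A. Ladyzhenskaya, V.~A. Solonnikov, N.~N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{mey} N.~G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} \textbf{17} (1963), 189--206.

\bibitem{schw} B.~Schweizer, Hysteresis in porous media: Modelling and analysis, \emph{Interfaces Free Bound.} \textbf{19} (2017), 417--447.

\bibitem{vis} A.~Visintin, \emph{Differential Models of Hysteresis}, Springer, 1994.

\bibitem{xu} S.~Xu, L.~Cao, Numerical analysis of parabolic equations with Prandtl--Ishlinskii hysteresis of play type, arXiv:2609.23676.

\end{thebibliography}

\end{document}
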